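# One affine chart for the Hilbert scheme of a pair of codimension two linear subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Chen, Coskun and Nollet on the Hilbert scheme component $H_n$ of pairs of codimension two linear subspaces of $\mathbb P^n$. The associative law, applied to four cubic monomials, gives the exact equations of an affine open subset of the full Hilbert scheme. From these equations we read off the blow-up description of $H_n$, its four orbits, and the unique other component that meets it. They also show that the Hilbert scheme is non-reduced along the intersection of the two components when $n\ge4$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $\ne2$, let $n\ge 3$, and let $S=k[x_0,\dots,x_n]$. Let $G$ be the Grassmannian of codimension two linear subspaces of $\mathbb P^n$. Let $P$ be the Hilbert polynomial of the union of two general such subspaces, and let $H_n$ be the closure of the locus of these unions in $\mathrm{Hilb}=\mathrm{Hilb}^P(\mathbb P^n)$. "Component" means irreducible component with its reduced structure. Orbits and translates refer to $GL_{n+1}$.

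We prove all of the following theorem, which is [CCN, Theorem 1.1] in characteristic zero.

**Theorem 1.**

**(1)** *The variety $H_n$ is a component of $\mathrm{Hilb}$. It consists of four orbits:*

| Type | Ideal | Subscheme | Orbit dimension |
|---|---|---|---|
| I | $(x_0,x_1)\cap(x_2,x_3)$ | two subspaces meeting in codimension four | $4n-4$ |
| II | $(x_0,x_1)^2+(x_0x_2-x_1x_3)$ | a pure double structure | $4n-5$ |
| III | $(x_0,x_1x_2)\cap(x_0,x_1,x_2)^2$ | two subspaces in a hyperplane, with an embedded component | $3n-2$ |
| IV | $(x_0,x_1^2)\cap(x_0,x_1,x_2)^2$ | a double structure in a hyperplane, with an embedded component | $3n-3$ |

*The orbit* I *is dense, and the closures of* II *and* III *intersect along* IV.

**(2)** *Exactly one other component $H_n'$ of $\mathrm{Hilb}$ meets $H_n$. It has dimension $7n-10$. Its general point is the union of a quadric $(n-2)$-fold $Q$ and a codimension three linear subspace $\Lambda$, where $Q\cap\Lambda$ is a codimension four linear subspace. The two components meet transversely along* III $\cup$ IV.

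**(3)** *The component $H_n$ is smooth and isomorphic to the blow-up of $\mathrm{Sym}^2G$ along the diagonal. The component $H_3'$ is smooth and isomorphic to the blow-up of $\mathbb P^3\times\mathrm{Hilb}^{2m+1}(\mathbb P^3)$ along the universal conic.*

Here "transversely" means that the scheme-theoretic intersection is smooth, that both components are smooth along it, and that their tangent spaces there span the Zariski tangent space of $\mathrm{Hilb}$.

### Previous proofs

The case $n=3$ was sketched by Harris [Hs] and studied by Lee [L]. The proof in [CCN] has the following steps.

- It classifies double structures and then all flat limits of pairs of subspaces, and constructs a bijective morphism from the blow-up.
- At a point of type IV it applies the Piene–Schlessinger comparison theorem [PS], computes the tangent space, and lifts a free resolution to find the deformation space.
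- It constructs $H_n'$ separately, degenerates its members into $H_n$, and obtains the isomorphism from Zariski's Main Theorem.
- For $H_3'$ it uses results of [L] and a second tangent space computation.

Ramkumar [R] gave another proof of the classification and of the blow-up description of $H_n$, valid for pairs of linear spaces of any dimensions in characteristic $\neq 2$. He extends the rational map from the blow-up chart by chart, proves bijectivity using Gröbner bases, and analyzes the differential at the Borel-fixed point. His method avoids the neighbouring components, so it does not give part (2). Chen and Nollet [CN] generalized the statement on $H_3'$ to plane curves of any degree.

### What is new

We replace these arguments by one direct calculation. Put $W=\langle x_3,\dots,x_n\rangle$. Let $\mathbb A^{3n-2}$ be the affine space of tuples $(x,y,z,s,p)$ with

$$x\in x_0+\langle x_1,\dots,x_n\rangle,\qquad y\in x_1+W,\qquad z\in x_2+W,\qquad s,p\in k. \tag{1}$$

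Let $Z\subset W^5$ be the scheme of tuples of linear forms $(v,b,c,d,e)$ satisfying

$$vb=vc=vd=ve=0. \tag{2}$$

That is, the ideal of $Z$ is generated by the coefficients of these four quadratic forms.

**Theorem 2.** *The quadrics*

$$\begin{aligned}
f_1&=xz-vy,\\
f_2&=xy-v(sy+pz),\\
f_3&=x^2-(sv+b)x-pv^2,\\
f_4&=y^2-syz-pz^2-c(x-b)-dy-ez
\end{aligned}$$

*define a flat family that identifies $\mathbb A^{3n-2}\times Z$ with an open subscheme $U$ of $\mathrm{Hilb}$.*

One component of $U$ turns out to be a standard chart of the blow-up of $\mathrm{Sym}^2G$, and the other parametrizes the unions $Q\cup\Lambda$. This gives all of Theorem 1 except the global description of $H_3'$, which has a short functorial proof.

We need no prior classification of subschemes, comparison theorem, computation of normal modules, obstruction theory, Borel fixed point argument or Zariski's Main Theorem. The tools are cohomology and base change, basic facts on Gröbner bases and blow-ups, and the classical description of the space of conics. Theorem 2 also corrects the scheme structure given in [CCN, Proposition 2.6]; see §5. We do not revisit the Mori theory that [CCN] derive from Theorem 1.

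The idea of working near the monomial ideal of type IV is from [CCN], following [PS], and the $f_i$ are a variant of the perturbed generators used there. Lemma 3 below is an instance of the open Gröbner strata of [LR, BLR]; we prove it directly. In §4 we describe an added point by a quotient of an ideal sheaf, as in [CN].

## 2. Proof of Theorem 2

For a finitely generated $k$-algebra $A$, put $S_A=A[x_0,\dots,x_n]$ and

$$B=A[x_3,\dots,x_n],\qquad R=B[x_2],\qquad F=R\oplus Rx_1,\qquad N=F\oplus Bx_0 .$$

Numerical subscripts on these modules denote graded pieces. The module $N$ is spanned over $A$ by the monomials outside

$$J=(x_0^2,\ x_0x_1,\ x_1^2,\ x_0x_2).$$

Its Hilbert series is

$$\frac{1+T}{(1-T)^{n-1}}+\frac{T}{(1-T)^{n-2}}=\frac{2}{(1-T)^{n-1}}-\frac1{(1-T)^{n-3}},$$

so its Hilbert polynomial is $P$.

Call a homogeneous ideal $I\subset S_A$ **standard** if $S_A=I\oplus N$. An inclusion between standard ideals is an equality.

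We use the graded reverse lexicographic order, in which the generators of $J$ are the four largest quadratic monomials. If each of them is congruent modulo an ideal $I$ to an element of $N_2$, then the division algorithm gives $S_A=I+N$.

**Lemma 3.** *There is an open subscheme $U\subset\mathrm{Hilb}$ whose $A$-points correspond bijectively to the standard ideals of $S_A$, via $I\mapsto\mathrm{Proj}(S_A/I)$.*

*Proof.* Let $U$ be the locus of subschemes $X$ for which $\mathcal O_X(2)$ has no higher cohomology and $N_2\to H^0(\mathcal O_X(2))$ is bijective. It is open by semicontinuity and base change [Ht, III.12], and it is invariant under diagonal matrices.

It contains $X_0=V(J)$. Indeed, consider the exact sequence

$$0\to \big(S/(x_0,x_1,x_2)\big)(-1)\xrightarrow{\,x_0\,} S/J\to S/(x_0,x_1^2)\to0 .$$

For each outer module, the associated sheaf twisted by $2$ has no higher cohomology, and its space of sections is the degree two part of the module. Hence the same holds for $S/J$.

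Let $X\in U(A)$, and let $I$ be the ideal of all forms vanishing on $X$. By base change $N_2\cong H^0(\mathcal O_X(2))$, so $S_A=I+N$ by division. For $m\gg0$, the map $N_m\to H^0(\mathcal O_X(m))$ is therefore a surjection of projective $A$-modules of the same rank $P(m)$. Thus $I_m\cap N_m=0$ for $m\gg0$. Since $x_nN\subset N$, it follows that $I\cap N=0$, so $I$ is standard.

Conversely, a standard ideal $I$ defines a flat family $X$ with Hilbert polynomial $P$. At each closed point of $\mathrm{Spec}\,A$ it specializes to an ideal with initial ideal $J$. So each closed fibre degenerates to $X_0$ under a one-parameter group of diagonal matrices [E, §15.8], and hence lies in $U$. Thus $X\in U(A)$. The full ideal of $X$ is standard and contains $I$, so it equals $I$. ∎

By Yoneda's lemma, it remains to show that the standard ideals of $S_A$ are exactly the ideals $(f_1,\dots,f_4)$, for unique $A$-valued parameters satisfying (1) and (2).

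For any $x,y,z$ as in (1), we have $R=B[z]$ and

$$F=By\oplus B\oplus zF,\qquad N=Bx\oplus By\oplus B\oplus zF. \tag{3}$$

Multiplication by $z$ is injective on $F$. The submodule $By\oplus B=Bx_1\oplus B$ does not depend on $y$.

### Step 1. Choosing coordinates

Let $I$ be standard. We compute in the ring $M=S_A/I=F\oplus Bx_0$, in which $F$ is an $R$-submodule. Let $\pi:M\to B$ take the coefficient of $x_0$. We claim that there are unique $x,y,z$ as in (1) such that, in $M$,

$$xz\in By\oplus B,\qquad xy\in F. \tag{4}$$

Since $x-x_0\in F$, we have $\pi(xz)=\pi(x_0x_2)+(z-x_2)$. This vanishes for exactly one $z$. Then $x_0z\in F$, so by (3) there is exactly one $x\in x_0+F_1$ with $xz\in By\oplus B$. Finally, $\pi(xy)=\pi(xx_1)+(y-x_1)$ vanishes for exactly one $y$. This proves the claim.

### Step 2. The associative law

By (3) and (4), we can write uniquely

$$xz=vy+q,\qquad x^2=ax+\varphi,\qquad y^2=cx+dy+r+z(sy+pz+e),$$

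with $s,p\in A$, with $a,c,d,e,v\in B_1$, with $q,r\in B_2$, and with $\varphi\in F_2$. Put $b=a-sv$.

Note that $zM\subset F$. Hence $qx=z\cdot x^2-v\cdot xy$ lies in $F$. So $q=0$ and $xz=vy$.

We now compute four monomials in two ways and compare components in (3).

* **$xyz$.** We have $z\cdot xy=v\cdot y^2$, and the left side lies in $zF$. Hence $vc=vd=0$ and $xy=v(sy+pz+e)$.

* **$x^2z$.** The equality $z\cdot x^2=v\cdot xy$ reads $avy+z\varphi=v^2(sy+pz+e)$. Hence $vb=0$ and $\varphi=pv^2$.

* **$x^2y$.** Modulo $F$, we have $y\cdot x^2\equiv0$ and $x\cdot xy\equiv vex$. Hence $ve=0$.

* **$xy^2$.** Modulo $F$, we have $y\cdot xy\equiv svcx=0$ and $x\cdot y^2\equiv(ca+r)x$. Hence $r=-ca=-cb$.

Thus (2) holds and $f_1,f_2,f_3,f_4\in I$.

### Step 3. The converse

Take any parameters satisfying (1) and (2), and use $x,y,z,x_3,\dots,x_n$ as ordered variables. The $f_i$ are monic, with leading monomials $xz,\ xy,\ x^2,\ y^2$. Expanding and using (2) gives

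$$\begin{aligned}
yf_1-zf_2&=-vf_4, & xf_1-zf_3&=(sv+b)f_1-vf_2,\\
xf_2-yf_3&=bf_2-pvf_1,\qquad & yf_2-xf_4&=(sy+pz+e)f_1+df_2+cf_3 .
\end{aligned}$$

In each identity, all monomials in the products on the right are smaller than the monomial that cancels on the left. The remaining two pairs of leading monomials are coprime.

Buchberger's criterion, which is valid for monic polynomials over $A$ [AL, §4.2], shows that the $f_i$ form a Gröbner basis. So the monomials outside $(xz,xy,x^2,y^2)$ form an $A$-basis of $S_A/(f_1,\dots,f_4)$. These monomials span $N$, so $(f_1,\dots,f_4)$ is standard.

In particular, the inclusion $(f_1,\dots,f_4)\subset I$ of Step 2 is an equality. The parameters are unique: $f_1$ and $f_2$ force (4), which determines $x,y,z$, and the other parameters are read off from the expansions of $xz$, $y^2$ and $x^2$ in (3). This proves Theorem 2. ∎

## 3. The component $H_n$ and its neighbour

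Since $k[x_3,\dots,x_n]$ is a domain, (2) shows that $U$ has exactly two components:

$$U_1=\{b=c=d=e=0\}\cong\mathbb A^{4n-4},\qquad U_2=\{v=0\}\cong\mathbb A^{7n-10}.$$

Their closures are components of $\mathrm{Hilb}$.

### 3.1. The points of $U_1$

Let $I$ be the ideal of a closed point of $U_1$. Let $\alpha,\beta$ be the roots of $t^2-st-p$, and put

$$\xi_t=x-tv,\qquad \eta_t=y-tz,\qquad \Lambda_t=V(\xi_t,\eta_t)\in G .$$

Then

$$\xi_\alpha\xi_\beta=f_3,\qquad \eta_\alpha\eta_\beta=f_4,\qquad \xi_\alpha\eta_\beta=f_2-\beta f_1,\qquad \xi_\beta\eta_\alpha=f_2-\alpha f_1,$$

and $\xi_\alpha z-\eta_\alpha v=f_1$. Hence

$$I=\begin{cases}(\xi_\alpha,\eta_\alpha)(\xi_\beta,\eta_\beta)&\text{if }\alpha\ne\beta,\\ (\xi_\alpha,\eta_\alpha)^2+(\xi_\alpha z-\eta_\alpha v)&\text{if }\alpha=\beta.\end{cases}$$

The forms $x,y,z,v$ are linearly independent unless $v=0$. So, after a linear change of variables, $I$ is one of the four ideals of Theorem 1. With $D=s^2+4p$, its type is given by

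$$\begin{array}{c|cc} & D\ne0 & D=0\\ \hline v\ne0 & \mathrm{I} & \mathrm{II}\\ v=0 & \mathrm{III} & \mathrm{IV}\end{array} \tag{5}$$

For the second row we use $x_0\mathfrak p+(f)=(x_0,f)\cap\mathfrak p^2$, which holds for $\mathfrak p=(x_0,x_1,x_2)$ and $f\in\mathfrak p^2$.

The ideal of type II defines a pure double structure. Indeed, as a module over $R=k[x_2,\dots,x_n]$, its quotient ring is isomorphic to $R\oplus(x_2,x_3)R$, which is torsion-free of rank two. The four types are distinguished by their numbers of irreducible and embedded components.

The irreducible variety $H_n$ is the closure of the orbit I. By (5) it contains the component $\overline{U_1}$. Therefore $H_n=\overline{U_1}$ and $H_n\cap U=U_1$.

### 3.2. The blow-up

Let $Y$ be the blow-up of $\mathrm{Sym}^2G$ along the diagonal. Consider the open cell

$$G^\circ=\{V(x_0-g,\ x_1-h): g,h\in\langle x_2,\dots,x_n\rangle\}\cong\mathbb A^{2n-2}.$$

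Its coordinates are the coefficients of $g$ and $h$. Take the first coordinate $t$ to be the coefficient of $x_2$ in $h$.

Write an unordered pair in $G^\circ$ as $\mu\pm u$. Then $\mathrm{Sym}^2G^\circ=\mathrm{Spec}\,k[\mu_i,u_iu_j]$, and the diagonal has ideal $(u_iu_j)$. Since $(u_iu_j)^2=u_i^2u_j^2$, the blow-up is covered by the charts on which some $u_i^2$ generates this ideal. The first of these is

$$\Omega=\mathrm{Spec}\,k[\mu_i,\ u_1^2,\ u_i/u_1]\cong\mathbb A^{4n-4}.$$

Any two points of $G$ lie in a common translate of $G^\circ$, because some line misses both subspaces. Permutations of the variables that preserve $\{x_0,x_1\}$ act transitively on the coordinates of $G^\circ$. Hence the translates of $\Omega$ cover $Y$. In particular, $Y$ is smooth.

A point of $\Omega$ amounts to two pieces of data:

- a line in $G^\circ$ parametrized by $t$, namely the line through $\mu$ with slopes $u_i/u_1$;
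- a monic polynomial $t^2-st-p=(t-\mu_1)^2-u_1^2$, whose roots mark the pair on that line.

Write the line as

$$g=g_0+tg_1,\qquad h=h_0+th_1,\qquad\text{with } h_0\in W,\ h_1\in x_2+W.$$

Put $y=x_1-h_0$ and $z=h_1$. Write $g_1=\gamma z+v$ with $\gamma\in k$ and $v\in W$, and put $x=x_0-g_0-\gamma y$. The substitution $(g_0,g_1,h_0,h_1)\mapsto(x,y,z,v)$ is polynomial. Its inverse is also polynomial, since $-\gamma$ is the coefficient of $x_1$ in $x$. In the new coordinates the line is

$$t\mapsto V(x-tv,\ y-tz)=\Lambda_t .$$

So $\Omega$ and $U_1$ are the same affine space, with coordinates $(x,y,z,s,p,v)$. By §3.1, this isomorphism $\Omega\to U_1$ sends a general pair $\{\Lambda_\alpha,\Lambda_\beta\}$ to its union.

The translates of this isomorphism therefore agree generically, so they glue to a morphism $Y\to H_n$. This morphism is dominant and $Y$ is projective, so it is surjective. Hence

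$$\text{the translates of }U_1\text{ cover }H_n. \tag{6}$$

The inverse isomorphisms now glue as well. Thus $H_n\cong Y$, which proves the first assertion of Theorem 1(3).

### 3.3. Proof of Theorem 1(1)

By (5) and (6), $H_n$ consists of the four orbits. Their dimensions and closures can be read off in $U_1\cong\mathbb A^{4n-4}$. There $\{D=0\}$ is an irreducible hypersurface, $\{v=0\}$ is a linear subspace of dimension $3n-2$, and their intersection has dimension $3n-3$. So the dimensions are as stated, $\overline{\mathrm{II}}=\mathrm{II}\cup\mathrm{IV}$, and $\overline{\mathrm{III}}=\mathrm{III}\cup\mathrm{IV}$. ∎

### 3.4. Proof of Theorem 1(2)

Every component of $\mathrm{Hilb}$ is invariant under the connected group $GL_{n+1}$. By (6), a component that meets $H_n$ therefore meets $U$. So it is either $H_n$ or $H_n':=\overline{U_2}$, which has dimension $7n-10$.

A point of $U_2$ has ideal

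$$I=x\mathfrak p+(f_4),\qquad\text{where } \mathfrak p=(x-b,y,z)\ \text{ and }\ f_4\in\mathfrak p .$$

If $b\neq0$, then $x\notin\mathfrak p$, so $I=(x,f_4)\cap\mathfrak p$. This is the ideal of the union of the quadric $Q=V(x,f_4)$ and the codimension three subspace $\Lambda=V(\mathfrak p)$. They meet in the codimension four subspace $V(x,b,y,z)$. Modulo $x$, the form $f_4$ is an arbitrary quadric in $(b,y,z)$ with $y^2$-coefficient $1$, so a general union of this kind occurs.

Finally, $U_1$ and $U_2$ are coordinate subspaces of $\mathbb A^{3n-2}\times W^5$ that together span it. Their scheme-theoretic intersection is $\mathbb A^{3n-2}\times\{0\}$, which by (5) is the locus of types III and IV in $U_1$. By (6), $H_n$ and $H_n'$ meet transversely along III $\cup$ IV. ∎

## 4. The component $H_3'$

The scheme $\mathcal C=\mathrm{Hilb}^{2m+1}(\mathbb P^3)$ is the $\mathbb P^5$-bundle of plane conics over the space of planes [EH, §9.7]. The universal conic $\Sigma\subset\mathbb P^3\times\mathcal C$ is a $\mathbb P^4$-bundle over the variety of point–plane flags, so it is smooth. Hence the blow-up $Y'$ of $\mathbb P^3\times\mathcal C$ along $\Sigma$ is smooth, irreducible and projective, and it equals $\mathrm{Proj}\,\mathrm{Sym}\,\mathcal I_\Sigma$.

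Since $\Sigma$ is flat over $\mathcal C$, the formation of $\mathcal I_\Sigma$ commutes with base change on $\mathcal C$. An $A$-point of $Y'$ is therefore a triple consisting of a family of conics $C\subset\mathbb P^3_A$, a section $\iota:\mathrm{Spec}\,A\to\mathbb P^3_A$, and an invertible quotient $\iota^*\mathcal I_C\twoheadrightarrow L$.

Define $X\subset \mathbb P^3_A$ by $\mathcal I_X=\ker(\mathcal I_C\to\iota_*L)$. The exact sequence

$$0\to\iota_*L\to\mathcal O_X\to\mathcal O_C\to0$$

shows that $X$ is flat with Hilbert polynomial $2m+2$. This defines a morphism $\sigma:Y'\to\mathrm{Hilb}$.

Let $A$ be $k$ or $k[\varepsilon]/(\varepsilon^2)$. Then $\mathcal O_C$ is the structure sheaf of a conic, or an extension of two copies of it. So it has no nonzero subsheaf with finite support, and $\iota_*L$ is the largest subsheaf of $\mathcal O_X$ with finite support. It follows that $X$ determines the whole triple. The quotient by this subsheaf gives $C$, its scheme-theoretic support gives $\iota$, and the invertible quotient is $\mathcal I_C\to\mathcal I_C/\mathcal I_X$.

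Thus the proper morphism $\sigma$ is injective on points and on tangent vectors, so it is a closed immersion. Its image is irreducible and contains every disjoint union of a conic and a point. By §3.4 the image contains the component $H_3'$, and hence equals it. So $H_3'\cong Y'$, which completes the proof of Theorem 1. ∎

## 5. The scheme structure along $H_n$

**Corollary 4.** *The scheme $\mathrm{Hilb}$ is smooth at the points of types* I *and* II. *At every point of type* III *or* IV, *it is reduced if $n=3$ and non-reduced if $n\ge4$.*

*Proof.* It suffices to work in $U=\mathbb A^{3n-2}\times Z$. Where a coefficient of $v$ is invertible, $v$ is a nonzerodivisor in $B$. There (2) says $b=c=d=e=0$, so $U$ coincides with $U_1$ as a scheme.

Types III and IV lie over the vertex of the cone $Z$. Write $v=\sum v_ix_i$ and $b=\sum b_ix_i$. The equations of $Z$ are

$$v_ib_i=0,\qquad v_ib_j+v_jb_i=0\quad(i<j),$$

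together with the same equations for $c,d,e$. For $n=3$ these are squarefree monomials, so $Z$ is reduced.

For $n\ge4$, the monomial $v_3b_4$ is not a linear combination of these quadrics. As the ideal is homogeneous, $v_3b_4$ is nonzero in the local ring at the vertex. But

$$(v_3b_4)^2=v_3b_4\,(v_3b_4+v_4b_3)-(v_3b_3)(v_4b_4)=0 .\qquad ∎$$

In the proof of Proposition 2.6 in the arXiv version of [CCN], the vanishing of a product of two linear forms is replaced by the vanishing of all products of their coefficients. This replaces the ideal by its radical. For $n\geq4$, that proposition therefore describes only the reduced structure of the deformation space. The statement of Theorem 1 is unaffected.
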